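\documentclass[11pt,a4paper,reqno]{amsart}
\usepackage{amsmath,amssymb,amsthm}
\usepackage[margin=2.7cm]{geometry}

\newcommand{\A}{\mathcal A}
\newcommand{\B}{\mathcal B}
\newcommand{\M}{\mathcal M}
\newcommand{\one}{\mathbf 1}
\newcommand{\id}{\mathrm{id}}
\newcommand{\ev}{\mathrm{ev}}
\newcommand{\Hom}{\operatorname{Hom}}
\newcommand{\Nod}{\mathbf{Nod}_\infty\text{-}}
\newcommand{\Nodhu}{\mathbf{Nod}^{hu}_\infty\text{-}}
\newcommand{\coNod}{\mathbf{coNod}_\infty\text{-}}
\newcommand{\coNodhu}{\mathbf{coNod}^{hu}_\infty\text{-}}
\newcommand{\Mod}{\mathbf{Mod}\text{-}}
\newcommand{\ot}{\otimes^{\infty}}
\newcommand{\Dfr}{D^{\mathrm{fr}}}

\newtheorem{theorem}{Theorem}[section]
\newtheorem{prps}[theorem]{Proposition}
\newtheorem{lemma}[theorem]{Lemma}
\theoremstyle{definition}
\newtheorem{defn}[theorem]{Definition}
\newtheorem{remark}[theorem]{Remark}
\numberwithin{equation}{section}

\title[Module-comodule correspondence]{Unbounded module-comodule correspondence in monoidal DG categories}
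\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}

\begin{abstract}
Let $A$ be an $A_\infty$-algebra in a monoidal DG category. Assume only that $A$ is unital in the homotopy category and that its underlying object has a homotopy left adjoint. We construct a strict coalgebra $K$ whose unbounded derived category is equivalent to that of $A$. Every $A_\infty$-coalgebra homotopy adjoint to $A$ is quasi-isomorphic to $K$. This extends the module-comodule correspondence of Anno, Arkhipov and Logvinenko from compact to unbounded derived categories and removes its coherence and counitality hypotheses. It also corrects it: we show that the passage to a quasi-isomorphic coalgebra cannot be omitted, and give an exact criterion for the original coalgebra to suffice. We also show that their notions of homotopy unitality all coincide.
\end{abstract}

\maketitle

\section{Introduction}

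Eilenberg and Moore \cite{EM} observed that a left adjoint of a monad is a comonad. The two have the same Kleisli category, but their categories of modules and comodules can differ. One expects this difference to vanish on passing to derived categories, where everything is resolved by free objects. For coalgebras over a field, this expectation led to Positselski's comodule-contramodule correspondence \cite{Po}.

Anno, Arkhipov and Logvinenko \cite{AAL} developed $A_\infty$-algebras and coalgebras in an arbitrary monoidal DG category $\A$, embedded in a cocomplete one $\B$. Their main result \cite[Theorem 7.1]{AAL} asserts an equivalence of compact derived categories
\begin{equation}\label{eq:AAL}
D_c(A)\simeq D_c(C).
\end{equation}
Here $A$ is a strongly homotopy unital algebra, $C$ is a bicomodule homotopy counital coalgebra, and the two are homotopy adjoint via two infinite systems of coherent homotopies.

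In this paper we prove a correspondence for the unbounded derived categories, under hypotheses which only concern the homotopy category $H^0(\A)$. It is necessary to choose the right model of $C$, because \eqref{eq:AAL} is not true as stated. We describe the results in turn.

\subsection{Module-comodule correspondence}

Write $D^\B(A)$ and $D^\B(C)$ for the homotopy categories of all $H$-unital modules and all $H$-counital comodules in $\B$. The derived categories $D(A)$ and $D(C)$ of \cite{AAL} are their localising subcategories generated by the (co)modules in $\A$. Let $\Dfr(C)$ be the localising subcategory generated by the free comodules on objects of $\A$.

\begin{theorem}[Theorem \ref{thm:main}]\label{thm:intro-main}
Let $A$ be a weakly homotopy unital $A_\infty$-algebra in $\A$ whose underlying object has a homotopy left adjoint. There is a strict, strongly homotopy counital coalgebra $K$ in $\B$ such that:
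\begin{enumerate}
\item There is an equivalence $D^\B(A)\simeq D^\B(K)$ taking free modules to free comodules.
\item It restricts to $D(A)\simeq\Dfr(K)$. If $\A$ generates $H^0(\B)$, it gives
\[
D(A)\simeq D(K)\qquad\text{and}\qquad D_c(A)\simeq D_c(K).
\]
\item Every $A_\infty$-coalgebra homotopy adjoint to $A$ is quasi-isomorphic to $K$.
\end{enumerate}
\end{theorem}

No compact generation is assumed, and in (3) no counitality is assumed. The existence of the adjoint object is also necessary (Proposition \ref{prps:converse}). The proof rests on a comonadicity theorem for DG categories, Theorem \ref{thm:descent}, which needs neither an adjunction nor a conservative functor.

\subsection{The choice of the coalgebra}

One would like to take $K=C$. The following shows that this is impossible in general, even if $D(C)$ is redefined to be $\Dfr(C)$.

\begin{theorem}[Propositions \ref{prps:ex1} and \ref{prps:ex2}]
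Let $k$ be a field, $\A=\B=\Mod k$ and $A=k[x]/(x^2)$. There are DG coalgebras $C_0$ and $C_1$, both satisfying all the hypotheses of \cite[Theorem 7.1]{AAL}, such that $D_c(C_0)\not\simeq D_c(A)$ and the free comodule $C_1$ is not compact in $\Dfr(C_1)$.
\end{theorem}

The first example contradicts the assertion in \cite[\S6.5]{AAL} that free comodules generate $D(C)$. The second contradicts the lemma on perfect free comodules in \cite[\S6.6]{AAL}. The comparison of the Kleisli and co-Kleisli categories in \cite{AAL} is not affected.

These are the only two obstructions. For a strongly homotopy counital $C$ we construct a functor $D(A)\to\Dfr(C)$, and show that it is an equivalence precisely when the free comodules on compact generators are compact (Theorem \ref{thm:given}). This is automatic when $\A$ is small and $\B=\Mod\A$.

\subsection{Homotopy unitality}

The introduction of \cite{AAL} asks whether the simpler notions of unitality imply the full structure of Fukaya, Oh, Ohta and Ono \cite{FOOO}. In \cite[\S4.1]{AAL} it is suggested that weak homotopy unitality does not even imply $H$-unitality. The tools needed for Theorem \ref{thm:intro-main} settle both points.

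\begin{theorem}[Theorem \ref{thm:units}]
In any monoidal DG category, weak, strong, bimodule and Fukaya--Oh--Ohta--Ono homotopy unitality are equivalent, and they imply $H$-unitality.
\end{theorem}

\subsection{Earlier work}

The shape of $K$ is known over a field. Pridham \cite{Pr1} attaches a Hochschild coalgebra $\omega^\vee\otimes^{\mathbf L}\omega$ to a DG functor $\omega$ with finite-dimensional values. He identifies its derived category with the quotient of the derived category of the source by $\ker\omega$. Under positivity and semisimplicity assumptions he also treats its coderived category \cite{Pr2}. For a finite-dimensional DG algebra over a field, an equivalence as in Theorem \ref{thm:intro-main}(1) can be extracted from Koszul duality \cite{LH,Po} in its Morita invariant form \cite{CLM}. We deal with an arbitrary $\B$, where units and duals exist only up to homotopy, and compare the result with a given coalgebra.

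The use of a split unit in Theorem \ref{thm:descent} comes from classical descent theory, see \cite{Me}. The example $C_0$ is the known difference between derived and coderived categories \cite{Kr,Po}. Our unitality theorem is an auxiliary result. Its proof adapts that of Lyubashenko and Manzyuk for ordinary $A_\infty$-categories \cite{LM}, and it has counterparts for $\infty$-categories \cite[\S5.4.3]{Lu} and for operads \cite{Mu}.

\section{Preliminaries}

\subsection{The setting}

We work over a commutative ring $k$. The word \emph{graded} means that the differentials on Hom-complexes are ignored, and $f\sim g$ means that $f$ and $g$ are homotopic. If $\delta$ is a degree $1$ endomorphism of $X$ with $d\delta+\delta^2=0$, the \emph{twist} of $X$ by $\delta$ is the object representing $(\Hom(-,X),d+\delta)$. Call a DG category \emph{admissible} if it has small direct sums, shifts and twists, that is, direct sums and convolutions of unbounded twisted complexes. Its homotopy category is triangulated, and graded split exact sequences give exact triangles.

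As in \cite[\S2.3]{AAL}, $\A$ is a full monoidal subcategory of an admissible closed monoidal DG category $\B$. By closed we mean that both $X\otimes-$ and $-\otimes X$ have right adjoints. Examples are the complexes of $k$-modules $\Mod k$, bimodules over a DG category, and $\Mod\A$ for small $\A$. We write $\one$ for the unit and often omit $\otimes$. A \emph{$\B$-category} is an admissible DG category with a left action of $\B$ that preserves direct sums in each variable.

We use elements as a shorthand for morphisms and suppress Koszul signs. The standard identities for bar and cobar constructions \cite{LH} never permute tensor factors, so they hold in $\B$.

A closed degree $0$ map $XY\to\one$ is a \emph{duality} if it is the counit of an adjunction in $H^0(\B)$, with unit $\one\to YX$. Then $Y$ is a \emph{homotopy left adjoint} of $X$, and the maps
\[
\Hom(E,YF)\to\Hom(XE,F),\qquad \Hom(E,FX)\to\Hom(EY,F)
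\]
are quasi-isomorphisms.

\begin{lemma}\label{lem:filt}
Let $X=\bigoplus_{n\ge0}X_n$ be a graded decomposition in an admissible DG category. Suppose that $h$ is a degree $-1$ endomorphism such that $dh-\id$ maps each $X_n$ to $\bigoplus_{m<n}X_m$. Then $X$ is contractible.
\end{lemma}

\begin{proof}
The geometric series for $(dh)^{-1}$ is finite on each $X_n$. So the boundary $dh$ is invertible.
\end{proof}

In particular, an object with a graded split exhaustive filtration $F_0\subset F_1\subset\cdots$ is contractible if all $F_n/F_{n-1}$ are. Such an object is always the homotopy colimit of the $F_n$, so it lies in the localising subcategory generated by the $F_n/F_{n-1}$.

\subsection{Modules}

Let $S$ be a strictly unital $A_\infty$-algebra in $\B$ whose unit $e$ is split: $S=\one e\oplus\bar S$ as graded objects. Let $T=\bigoplus_{n\ge0}(\bar S[1])^n$, with deconcatenation $w\mapsto w'\otimes w''$.

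Let $\M(S)$ be the $\B$-category of strictly unital right $A_\infty$-modules in $\B$, with those $A_\infty$-morphisms whose higher components vanish when an argument from $S$ is $e$. Thus a morphism $g\colon M\to N$ is a map $MT\to N$, or equivalently a graded $T$-comodule map $MT\to NT$. Its first component is $g_1\colon M\to N$.

For a strictly unital left module $N$, let $M\ot_SN$ be the graded object $MTN$ with the normalised bar differential. This is a DG bifunctor preserving direct sums. The module $N$ may lie in any $\B$-category, and then so does $M\ot_SN$. The action gives a closed morphism $\rho\colon M\ot_SS\to M$ in $\M(S)$.

For any $A_\infty$-algebra $A$ put $A_+=\one e\oplus A$. Then $\M(A_+)$ is the category $\Nod A$ of \cite{AAL}, taken in $\B$, and we write $\ot_A$ and $\Hom_A$. A module $M$ is \emph{$H$-unital} if its bar-construction $M\ot_A\one$ is contractible. These modules form $\Nodhu A$.

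The algebra $A$ is \emph{weakly homotopy unital} if $(A,m_2)$ has a unit $\eta$ in $H^0(\B)$. A module $(M,p_\bullet)$ is then \emph{homotopy unital} if $p_2\circ M\eta\sim\id_M$. The algebra is \emph{strongly homotopy unital} if left multiplication by $\eta$ is homotopic to $\id_A$ in $\Nod A$, and the same holds with the sides exchanged.

\subsection{Comodules}

We follow the conventions of \cite[\S6]{AAL}: cobar-constructions are direct sums, and all structure maps are morphisms into these sums. So an $A_\infty$-coalgebra $(C,\Delta_\bullet)$ is a twist of the tensor algebra
\[
\Omega=\Omega C=\bigoplus_{n\ge0}(C[-1])^n=\one\oplus\bar\Omega
\]
by a derivation taking $C[-1]$ to words of length at least two. A right comodule $(G,r_\bullet)$ is a twist of $G\otimes\Omega$ to a DG $\Omega$-module by a map $G\to G\otimes\bar\Omega$. We denote this \emph{cobar-construction} by $G\Omega$. Comodules form a $\B$-category $\coNod C$, in which $\Hom_C(G,H)$ is the complex of $\Omega$-linear maps $G\Omega\to H\Omega$. As a graded module it is $\Hom(G,H\otimes\Omega)$. The free comodule $EC$ has cobar-construction $E\otimes\bar\Omega[1]$.

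A comodule $G$ is \emph{$H$-counital} if $G\Omega$ is contractible in $\B$. These comodules form $\coNodhu C$. A closed degree $0$ map $\varepsilon\colon C\to\one$ defines a closed endomorphism $\theta_\varepsilon$ of the right comodule $C$, with components $(\varepsilon C^n)\circ\Delta_{n+1}$. The coalgebra is \emph{strongly homotopy counital} if $\theta_\varepsilon\sim\id$ for some $\varepsilon$, and the same holds with the sides exchanged. A \emph{quasi-isomorphism} of coalgebras is a morphism whose first component is a homotopy equivalence in $\B$, cf.\ \cite[\S6.7]{AAL}.

Let $C$ be strict, $N$ a DG right $\Omega$-module and $W$ a strict left comodule in a $\B$-category. We write $N\otimes_\tau W$ for the twist of $NW$ by the composite $NW\to NCW\to NW$ of the coaction and the action of the generators of $\Omega$.

\subsection{Derived categories}

Put $D^\B(A)=H^0(\Nodhu A)$ and $D^\B(C)=H^0(\coNodhu C)$. Let $D(A)$ and $D(C)$ be the localising subcategories generated by the (co)modules whose underlying objects lie in $\A$, and let $D_c$ denote their compact objects. These are the categories of \cite[\S5.1, \S6.5]{AAL}. For comodules, \cite{AAL} asks for strong $H$-counitality, which is the same condition by Lemma \ref{lem:cobar}.

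Let $\Dfr(C)$ be the localising subcategory of $H^0(\coNod C)$ generated by the $EC$ with $E\in\A$. When $C$ is only homotopy equivalent to an object of $\A$, we define $D(C)$ after closing $\A$ under homotopy equivalences in $\B$. This does not change $\Dfr(C)$, nor $D(A)$ for a weakly homotopy unital $A$.

\section{Homotopy unitality}

\subsection{Strict units}

The first assertion below is the Homotopy Lemma of \cite[\S3.7]{AAL}. All three are standard, and we include the short proofs.

\begin{lemma}\label{lem:strict}
Let $S$ be strictly unital with split unit, and let $M\in\M(S)$.
\begin{enumerate}
\item A degree $0$ endomorphism $g$ with $g_1=\id$ is graded invertible. A closed degree $0$ morphism $g$ is a homotopy equivalence if and only if $g_1$ is.
\item The map $M\to M\ot_SS$, $m\mapsto m\otimes e$, is a homotopy equivalence in $\B$, with inverse $\rho_1$. The free modules $ES$, $E\in\B$, generate $H^0(\M(S))$.
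\item Evaluation at $e$ is a quasi-isomorphism $\Hom_{\M(S)}(ES,M)\to\Hom(E,M)$.
\end{enumerate}
\end{lemma}

\begin{proof}
(1) If $g_1=\id$, then $g-\id$ lowers the word length on $MT$, so $g$ is invertible. Let $h$ be a contraction of the underlying object of a module, viewed as a morphism with one component. Then $(dh)_1=\id$, so the module is contractible. Apply this to a cone.

(2) Filter the cokernel by the number of tensor factors $\bar S$. The $n$-th quotient is the cone of the isomorphism $M(\bar S[1])^ne\to M(\bar S[1])^{n-1}\bar S$ induced by $m_2(a,e)=a$. So the cokernel is contractible by Lemma \ref{lem:filt}. Clearly $\rho_1(m\otimes e)=m$. By (1), $\rho$ is a homotopy equivalence. The word length filtration of $M\ot_SS$ has free quotients.

(3) Filter $\Hom(EST,M)$ by the number of factors $\bar S$. This filtration is complete, its zeroth quotient is $\Hom(E,M)$, and the other quotients are acyclic as in (2).
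\end{proof}

\subsection{Weak units}

Until the end of \S\ref{sec:rect}, let $A$ be weakly homotopy unital.

\begin{prps}\label{prps:weak}
\leavevmode
\begin{enumerate}
\item $A$ is strongly homotopy unital.
\item A module $M$ is homotopy unital if and only if it is $H$-unital, if and only if the action map $M\ot_AA\to M$ is a homotopy equivalence.
\item For such $M$, evaluation at $\eta$ is a quasi-isomorphism $\Hom_A(EA,M)\to\Hom(E,M)$.
\end{enumerate}
\end{prps}

\begin{proof}
(1) Let $\iota\colon A\to A_+$ be the inclusion. Let $l\colon A_+\to A$ be left multiplication by $\eta$, the closed morphism of right modules with components $m_{n+1}(\eta,-,\dots,-)$. Since $(l\iota)_1\sim\id$, the morphism $l\iota$ is a homotopy equivalence. The morphisms $l\iota l$ and $l$ send $e$ to $m_2(\eta,\eta)$ and to $\eta$. Hence they are homotopic by Lemma \ref{lem:strict}(3). So $l\iota$ is an invertible idempotent in $H^0(\Nod A)$, and $l\iota\sim\id$. Symmetrically, right multiplication by $\eta$ is a morphism $r\colon A_+\to A$ of left modules with $r\iota\sim\id$.

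(2) There is an exact triangle $M\ot_AA\to M\ot_AA_+\to M\ot_A\one$, whose middle term is equivalent to $M$ via $\rho$. This shows that the last two conditions are equivalent, and that they hold if and only if $M\ot_A\iota$ is invertible in $H^0(\B)$. As $r\iota\sim\id$, this means that $M\ot_A(\iota r)\sim\id$. Under the equivalence of Lemma \ref{lem:strict}(2), the map $M\ot_A(\iota r)$ becomes $p_2\circ M\eta$.

(3) The map is precomposition with $El$ followed by evaluation at $e$. It is injective on cohomology, since $l\iota\sim\id$. A closed $\alpha\colon E\to M$ gives a closed morphism $EA\to MA\to M$, whose value at $\eta$ is $p_2\circ M\eta\circ\alpha\sim\alpha$. So the map is surjective on cohomology too.
\end{proof}

Filtering $M\ot_AA$ by word length, we see that the $EA$ with $E\in\B$ generate $D^\B(A)$, and those with $E\in\A$ generate $D(A)$.

\begin{remark}\label{rem:left}
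The proofs of Lemma \ref{lem:strict}(2) and Proposition \ref{prps:weak}(2) apply unchanged to a left module $N$ in any $\B$-category. Thus $A\ot_AN\to N$ is a homotopy equivalence in that category as soon as $\eta$ acts on $N$ by a morphism homotopic to $\id_N$.
\end{remark}

\subsection{Rectification}\label{sec:rect}

Let $\Lambda=\one\oplus\one j$ be the contractible unital algebra with $\deg j=-1$, $dj=1$ and $j^2=0$.

\begin{prps}\label{prps:rect}
There are a strict unital algebra $U_0$ in $\B$ and an $A_\infty$-morphism $f\colon A\to U_0$ such that $f_1$ is a homotopy equivalence. The algebra $U=U_0\times\Lambda$ has a split unit, and restriction along $f\colon A\to U_0\subset U$ is a quasi-equivalence
\[
f^*\colon\M(U)\to\Nodhu A
\]
with $f^*(EU)\simeq EA$.
\end{prps}

\begin{proof}
Since $\B$ is closed and has twists, the functor $E\mapsto\Hom_A(EA,A)$ is represented by an object $U_0$. Composition makes it a strict unital algebra. The bimodule $A$ is a left $A$-module in $\Nod A$, and this structure is an $A_\infty$-morphism $f\colon A\to U_0$. The map $\Hom(E,A)\to\Hom_A(EA,A)$ induced by $f_1$, followed by evaluation at $\eta$, is homotopic to the identity. By Proposition \ref{prps:weak}(3) it is a quasi-isomorphism for all $E$. So $f_1$ is a homotopy equivalence.

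The unit $e$ of $U$ has the graded complement $U_0\oplus\one j$. Units in $H^0(\B)$ are unique, so $f_1\eta\sim e$. Hence $f^*$ takes values in homotopy unital modules. The components of $f$ define a bimodule morphism $A\to f^*U$, which is a homotopy equivalence in $\Nod A$ by Lemma \ref{lem:strict}(1). The composite
\[
\Hom_{\M(U)}(EU,M)\to\Hom_A(Ef^*U,f^*M)\to\Hom_A(EA,f^*M)\to\Hom(E,M)
\]
is evaluation at $f_1\eta$. It and its last two arrows are quasi-isomorphisms, and so therefore is the first arrow. As $f^*$ preserves direct sums and the $EU$ generate, $H^0(f^*)$ is fully faithful. Its image is a localising subcategory containing all $EA$, so it is $D^\B(A)$.
\end{proof}

\subsection{Equivalence of the unitality conditions}

This subsection is not used later. For a closed degree $0$ map $\eta\colon\one\to A$ put $A^\dagger=A_+\oplus\one j$, with $dj=e-\eta$. A \emph{Fukaya--Oh--Ohta--Ono structure} is a strictly unital $A_\infty$-structure on $A^\dagger$ which extends that of $A_+$ and makes $A^\dagger\to A^\dagger/A=\Lambda$ a strict morphism \cite{FOOO,LM}.

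The algebra $A$ is \emph{bimodule homotopy unital} \cite[\S4.1]{AAL} if there is a degree $0$ morphism $\tilde\eta\colon\one\to A$ of $A_\infty$-bimodules such that $d\tilde\eta$ has components $(d\tilde\eta)_{10}=(d\tilde\eta)_{01}=\id_A$ and no others. Here $A$ acts on $\one$ by zero.

\begin{theorem}\label{thm:units}
For an $A_\infty$-algebra in any monoidal DG category, weak, strong and bimodule homotopy unitality are each equivalent to the existence of a Fukaya--Oh--Ohta--Ono structure. They imply $H$-unitality.
\end{theorem}

\begin{proof}
All these conditions concern only morphisms between powers of $A$. So we may take $\B$ to be the category of modules over the full subcategory of these powers. By Proposition \ref{prps:weak}, weak unitality implies strong unitality and $H$-unitality. Strong and bimodule unitality imply weak unitality, by their lowest components.

Given a Fukaya--Oh--Ohta--Ono structure, view $e$ and $j$ as bimodule morphisms $\one\to A^\dagger$ with one component. Then $\tilde\eta=e-dj$ takes values in $A$, and $d\tilde\eta=de$ has the required form.

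It remains to construct this structure from a weak unit. Following \cite{LM}, we build it together with a strictly unital morphism $f^\dagger\colon A^\dagger\to U$ which extends $f$ and commutes with the projections to $\Lambda$. Choose $v\colon\one\to U_0$ with $dv=1_{U_0}-f_1\eta$, and put $f_1^\dagger(j)=(v,j)$.

Suppose that everything is defined in arities below $n\ge2$. Our requirements prescribe the $\Lambda$-components of $m_n^\dagger$ and $f_n^\dagger$. They also prescribe their restrictions to the graded split subobject $P\subset(A^\dagger)^n$ spanned by $A^n$ and the words containing $e$. These prescriptions are compatible; choose any maps satisfying them. The errors in the two equations of arity $n$ form a cocycle in $\Hom((A^\dagger)^n,\operatorname{Cone}f_1^\dagger)$. The equations hold on $P$, and they hold after projecting to $\Lambda$. So this cocycle lies in
\[
\Hom\bigl((A^\dagger)^n/P,\ \operatorname{Cone}(f_1\colon A\to U_0)\bigr).
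\]
This complex is acyclic. Subtracting a primitive from $(m_n^\dagger,f_n^\dagger)$ completes the induction.
\end{proof}

\section{Comodules and descent}

\subsection{Cobar-resolution}

Let $G$ be a comodule over an $A_\infty$-coalgebra $C$ and put $N=G\Omega$. Write $N_0$ for the object $N$ with the zero coaction. The action $N\otimes\Omega\to N$ is a closed morphism $N_0\to G$ of comodules. It is a graded split epimorphism, since $N$ is graded free. Its kernel is $N\otimes C[-1]\otimes\Omega$, embedded by
\[
n\otimes c\otimes w\mapsto nc\otimes w-n\otimes cw.
\]
We obtain a graded split exact sequence of comodules, functorial in $G$:
\begin{equation}\label{eq:res}
0\to Q(G)[-1]\to N_0\to G\to0.
\end{equation}
Reading off the differential, $Q(G)$ is the twisted complex of free comodules $GC\to GC^2\to\cdots$, which is the cobar-resolution of $G$. For strict $C$ it is $N\otimes_\tau C$ with the coaction $N\Delta$. The connecting morphism $G\to Q(G)$ is given by the coaction of $G$. Up to a shift, its cone is the cobar-construction of $G$ lifted to $\coNod C$. In \cite[\S6.4]{AAL}, $G$ is called \emph{strongly $H$-counital} if this cone is contractible.

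\begin{lemma}\label{lem:cobar}
The morphism $G\to Q(G)$ is natural on $H^0(\coNod C)$. It is a homotopy equivalence if and only if $G$ is $H$-counital.
\end{lemma}

\begin{proof}
Naturality follows from that of \eqref{eq:res}. The cone is homotopy equivalent to $N_0[1]$, which is contractible in $\coNod C$ if and only if $N$ is contractible in $\B$.
\end{proof}

We also need the following case of the Forgetful-Free adjunction of \cite[\S6.4]{AAL}.

\begin{lemma}\label{lem:cofree}
Let $C$ be strongly homotopy counital. Then free comodules are $H$-counital, and $g\mapsto F\varepsilon\circ g_1$ is a quasi-isomorphism $\Hom_C(EC,FC)\to\Hom(EC,F)$.
\end{lemma}

\begin{proof}
Let $h\colon\bar\Omega\to\Omega$ evaluate $\varepsilon$ on the first letter. It is $\Omega$-linear and, with a suitable sign, $dh=\theta_\varepsilon$. Projecting $h$ to $\bar\Omega$ shows that $\theta_\varepsilon\sim0$ on $\bar\Omega$ in $\B$. Since also $\theta_\varepsilon\sim\id$, the object $\bar\Omega$ is contractible.

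Let $C_+$ be the comodule with cobar-construction $\operatorname{Cone}(\bar\Omega\to\Omega)$. As $G\Omega$ is graded free, the projection $\Omega\to\one$ induces a quasi-isomorphism $\Hom_C(G,FC_+)\to\Hom(G,F)$ for all $G$. The pair $(h,\theta_\varepsilon)$ is a closed morphism $C\to C_+$ whose composite with $C_+\to C$ is $\theta_\varepsilon\sim\id$. The map in the statement is postcomposition with this morphism followed by the above quasi-isomorphism. So it is injective on cohomology.

Let $\Delta\colon C\to CC$ be the comodule morphism with components $\Delta_{n+1}$. For a closed $\alpha\colon EC\to F$, the image of $\alpha C\circ E\Delta$ is $\alpha\circ E(C\varepsilon\circ\Delta_2)\sim\alpha$. This gives surjectivity.
\end{proof}

\subsection{A comonadicity theorem}

\begin{theorem}\label{thm:descent}
Let $\M$ be a $\B$-category and $W\in\M$. Let $L\colon\M\to\B$ be a DG functor commuting with direct sums and with the action of $\B$. Let
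\[
u_M\colon M\to L(M)\otimes W
\]
be a closed degree $0$ natural transformation with $u_{EM}=Eu_M$. Assume that each $u_M$ has a graded left inverse, not necessarily closed or natural in $M$.

Then $K=L(W)$ is a strict coalgebra with $\Delta=L(u_W)$, and $\Phi(M)=(LM,Lu_M)$ is a quasi-equivalence $\M\to\coNodhu K$.
\end{theorem}

\begin{proof}
Naturality of $u$ gives $(Lu_M\otimes W)\circ u_M=(LM\otimes u_W)\circ u_M$. Hence $\Delta$ is coassociative, $W$ is a strict left $K$-comodule in $\M$, and $\Phi(M)$ is a strict right comodule. Define a DG functor
\[
\Psi\colon\coNod K\to\M,\qquad\Psi(G)=G\Omega\otimes_\tau W.
\]
Then $\Phi\Psi(G)=G\Omega\otimes_\tau K=Q(G)$. By Lemma \ref{lem:cobar}, $\Phi\Psi\simeq\id$ on $D^\B(K)$.

Put $J=L(-)\otimes W$, so that $J^{n+1}M=LM\otimes K^n\otimes W$. The map $u_M$ is a closed natural morphism $M\to\Psi\Phi(M)$. Up to a shift, its cone is the Amitsur complex $X=\bigoplus_{n\ge0}J^nM[-n]$, twisted by $\partial=\sum_i(-1)^i\partial^i$, where
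\[
\partial^i=J^{n-i}(u_{J^iM})\colon J^nM\to J^{n+1}M,\qquad 0\le i\le n.
\]
Let $s$ be a graded left inverse of $u_M$. Define $h$ to be $J^n(s)$ on $J^{n+1}M$ and zero on $M$. Then $h\partial^0=\id$. For $i\ge1$, naturality of $u$ with respect to $J^{i-1}(s)$ gives $h\partial^i=\partial^{i-1}h$. Hence $h\partial+\partial h=\id$. So the differential of $h$ in $\Hom(X,X)$ is the sum of $\id$ and of the maps $\pm J^n(ds)$, which lower $n$ by one. By Lemma \ref{lem:filt}, $X$ is contractible.

Thus $\Psi\Phi\simeq\id$ on $H^0(\M)$. Finally, the cobar-construction of $\Phi(M)$ is $L(X)$, so $\Phi(M)$ is $H$-counital.
\end{proof}

\section{Module-comodule correspondence}

\subsection{Dual coalgebras}\label{sec:dual}

For an $A_\infty$-coalgebra $C$, let $C^*$ represent $E\mapsto\Hom(EC,\one)$. It is an $A_\infty$-algebra, whose operation $m_n$ is $\Delta_n$ followed by nested evaluation.

\begin{defn}
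We call $C$ \emph{dual} to an $A_\infty$-algebra $A$ if there is an $A_\infty$-morphism $A\to C^*$, given by maps $\epsilon_i\colon A^iC\to\one$, such that $\epsilon_1$ is a duality.
\end{defn}

Homotopy adjoint pairs in the sense of \cite[Definition 7.1]{AAL} are dual. Indeed, the equations of an $A_\infty$-morphism are the components with target $\one$ of condition (3) there. We make no use of the maps $\eta_i$, $i\ge2$, of that definition.

Let $C$ be dual to a weakly homotopy unital $A$. In $H^0(\B)$, the coalgebra $(C,\Delta_2)$ is the dual of the algebra $(A,m_2)$. So it has the counit $\varepsilon_C=\epsilon_1\circ\eta C$.

The algebra $C^*$ acts from the left on the object $C$ of $\coNod C$. The operation $(C^*)^nC\to C$ has components $(\ev^nC^i)\circ\Delta_{n+i}$, $i\ge1$. These define a morphism into the direct sum because the $\Delta_\bullet$ do. Hence $C$ is a left $A$-module in $\coNod C$. Write $\lambda\colon AC\to C$ for its binary operation. Then
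\begin{equation}\label{eq:lambda}
\lambda\circ\eta C=\theta_{\varepsilon_C},\qquad\varepsilon_C\circ\lambda_1\sim\epsilon_1.
\end{equation}
We get a DG functor, commuting with direct sums and with the action of $\B$,
\[
\Phi_C=(-)\ot_AC\colon\Nod A\to\coNod C,
\]
and a closed morphism $\rho\colon\Phi_C(A)\to C$ of left $A$-modules in $\coNod C$. By \eqref{eq:lambda} and Remark \ref{rem:left}, $\rho_1$ is a homotopy equivalence in $\B$. If $C$ is strongly homotopy counital, then $\rho$ itself is a homotopy equivalence in $\coNod C$.

\subsection{The main theorem}

\begin{theorem}\label{thm:main}
Let $A$ be a weakly homotopy unital $A_\infty$-algebra in $\A$ whose underlying object has a homotopy left adjoint in $\A$. There is a strict, strongly homotopy counital coalgebra $K$ in $\B$, homotopy equivalent as an object to this adjoint, such that:
\begin{enumerate}
\item There are quasi-equivalences
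\[
\Nodhu A\longleftarrow\M\longrightarrow\coNodhu K
\]
commuting with the action of $\B$. The resulting equivalence $D^\B(A)\simeq D^\B(K)$ takes $EA$ to $EK$ for all $E\in\B$.
\item This equivalence restricts to $D(A)\simeq\Dfr(K)$. If $\A$ generates $H^0(\B)$, then $\Dfr(K)=D(K)$, so that $D(A)\simeq D(K)$ and $D_c(A)\simeq D_c(K)$.
\item For every $A_\infty$-coalgebra $C$ dual to $A$ there are an $A_\infty$-coalgebra $Y$ in $\B$ and strict quasi-isomorphisms $K\to Y\leftarrow C$.
\end{enumerate}
\end{theorem}

\begin{proof}
Take $f\colon A\to U=U_0\times\Lambda$ from Proposition \ref{prps:rect}. Put $\M=\M(U)$ and $T=\bigoplus_n(\bar U[1])^n$. Let $W\in\M$ be the free module $U$.

\emph{Step 1: a strict dual of $U$.}
Let $V_0$ represent $E\mapsto\Hom(UE,\one)$, with evaluation $\ev\colon UV_0\to\one$. It is a strict unital left $U$-module, with
\begin{equation}\label{eq:balanced}
\ev(xa\otimes v)=\ev(x\otimes av).
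\end{equation}
The object $U\simeq A$ has a homotopy left adjoint, which represents the same functor on $H^0(\B)$. So $\ev$ is a duality. Put $V=V_0\oplus\Lambda$, where $U$ acts on $\Lambda$ through the projection, and extend $\ev$ by zero. It remains a duality satisfying \eqref{eq:balanced}. Define $L(M)=M\ot_UV$.

\emph{Step 2: a split coevaluation.}
The object $VU$ is a strict $U$-bimodule. Let $\Hom(T,VU)$ be its normalised Hochschild cochain complex. By \eqref{eq:balanced} we have a map of complexes
\[
\gamma\colon\Hom(T,VU)\to\Hom(UT,U)=\Hom_\M(W,W),\qquad\gamma(\phi)=(\ev\otimes U)\circ U\phi.
\]
Both sides are complete for the word length filtration. On the associated graded complexes $\gamma$ is a quasi-isomorphism, because $\ev$ is a duality. So $\gamma$ is a quasi-isomorphism, and so is its restriction to the summand $\Hom(T,V_0U)$. Choose a degree $0$ cocycle $\phi'$ in this summand with $\gamma(\phi')\sim\id_W$.

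View $j\otimes1\colon\one\to\Lambda\Lambda\subset VU$ as a cochain of length zero, and let $\phi$ be the sum of $\phi'$ and its coboundary. Then $\gamma(\phi)=\gamma(\phi')$. Let $\phi_0\colon\one\to VU$ be the length zero component of $\phi$. Let $\sigma\colon VU\to\one$ be the graded projection to the summand $1\otimes1$ of $\Lambda\Lambda$. Then $\sigma\phi_0=\id_\one$.

\emph{Step 3: proof of (1) and (2).}
Define a morphism $u_M\colon M\to L(M)\otimes W$ in $\M$ by the map
\[
MT\to MTVU,\qquad m\otimes w\mapsto m\otimes w'\otimes\phi(w'').
\]
It is natural in $M$, since morphisms in $\M$ are maps of $T$-comodules. The bar differential of $M$ is a coderivation, so the terms of $du_M$ which apply it to $m\otimes w'$ cancel. What is left is $m\otimes w'\otimes(d\phi)(w'')$, where $d$ is the Hochschild differential. So $u_M$ is closed.

Let $s'\colon L(M)\otimes W\to M$ be the morphism whose only component is the projection $MTVU\to MVU$ followed by $M\sigma$. Then $(s'u_M)_1=\id$. By Lemma \ref{lem:strict}(1), $u_M$ has a graded left inverse. So Theorem \ref{thm:descent} applies. It gives the strict coalgebra
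\[
K=U\ot_UV,\qquad\Delta(x\otimes w\otimes v)=x\otimes w'\otimes\phi(w'')\otimes w'''\otimes v,
\]
and a quasi-equivalence $\Phi\colon\M\to\coNodhu K$ with $\Phi(EW)=EK$. Together with Proposition \ref{prps:rect}, this proves (1).

The $EA$ with $E\in\A$ generate $D(A)$, so $D(A)\simeq\Dfr(K)$. If $\A$ generates $H^0(\B)$, then $D(A)=D^\B(A)$. The inclusions $\Dfr(K)\subset D(K)\subset D^\B(K)$ are then equalities. This proves (2).

\emph{Step 4: the counit.}
By the left-handed Lemma \ref{lem:strict}(2), the action map $K\to V$ is a homotopy equivalence. Let $\varepsilon\colon K\to\one$ be $\ev$ on the summand $UV$ and zero on the words of positive length. Then
\begin{equation}\label{eq:triangle}
(\varepsilon\otimes W)\circ u_W=\gamma(\phi)\sim\id_W\quad\text{in }\M.
\end{equation}
Applying $\Phi$ gives $\theta_\varepsilon\sim\id$ as morphisms of right comodules.

For the other side, let $g$ be the endomorphism of the left module $V$ given by $(V\otimes\ev)\circ\phi V\colon TV\to V$. It is closed by \eqref{eq:balanced}. By the first component of \eqref{eq:triangle}, $\phi_0$ is the unit of the duality $\ev$. So $g_1\sim\id$, and $g$ is a homotopy equivalence. The DG functor $W\ot_U(-)$ takes left modules to strict left $K$-comodules, and takes $g$ to $\theta'=K\varepsilon\circ\Delta$. Hence $\theta'$ is a homotopy equivalence of left comodules. By \eqref{eq:triangle} we have $(\varepsilon\otimes\varepsilon)\circ\Delta\sim\varepsilon$, and so $\theta'\theta'\sim\theta'$ as morphisms of left comodules. Therefore $\theta'\sim\id$, and $K$ is strongly homotopy counital.

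\emph{Step 5: a bicomodule.}
Let $C$ be dual to $A$, and put $Z=\Phi_C(f^*W)$. In $\M$, the object $W$ has the strict left action $a_W\colon UW\to W$ and the strict left coaction $u_W$. So in $\coNod C$, the object $Z$ has a strict left $U$-action $a_Z$ and a strict left $K$-coaction $c_Z$.

Consider the comodule morphisms $Z\leftarrow\Phi_C(A)\to C$, induced by $A\to f^*U$ and by $\rho$. Their first components give an isomorphism $Z\cong C$ in $H^0(\B)$. It respects the right coactions of $C$ and the left actions of $A\cong U$. Let $z\colon Z\to\one$ be a closed map corresponding to $\varepsilon_C$. For the rest of this step we take first components and work in $H^0(\B)$. Define
\[
\alpha=Kz\circ c_Z\colon Z\to K,\qquad\beta=zC\circ r_2\colon Z\to C.
\]
We claim that both are invertible. For $\beta$ this holds because $\varepsilon_C$ is a counit.

Put $\ev_K=\varepsilon\circ L(a_W)\colon UK\to\one$. It is the pullback of $\ev$ along $K\to V$, so it is a duality. Naturality of $u$ and \eqref{eq:triangle} give
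\[
(\ev_K\otimes W)\circ Uu_W=(\varepsilon\otimes W)\circ u_W\circ a_W\sim a_W\quad\text{in }\M.
\]
Applying $\Phi_Cf^*$ and composing with $z$, we get $\ev_K\circ U\alpha=z\circ a_Z$. By \eqref{eq:lambda}, the right hand side corresponds to $\epsilon_1$, so it too is a duality. Hence $\alpha$ is invertible.

\emph{Step 6: proof of (3).}
We use a coalgebra form of the familiar construction which joins two DG algebras through a bimodule by means of triangular matrices. Consider the tensor algebra on $K[-1]\oplus Z\oplus C[-1]$. Twist it by the derivation which is the cobar differential on $K[-1]$ and on $C[-1]$, and which on $Z$ is the differential of the DG bimodule $\Omega K\otimes_\tau(Z\Omega C)$. The total differential squares to zero, since it does so on generators.

Conjugate it by the algebra automorphism which fixes $K[-1]$ and $C[-1]$ and equals $\id+z$ on $Z$. As $z$ is closed, the internal differential is unchanged. The new derivation takes $Z$ to words containing a letter from $K$ or $C$. So it has no constant term, and its linear part is $(\pm\alpha,\pm\beta)$. We have obtained the cobar-construction of an $A_\infty$-coalgebra structure on
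\[
Y=\operatorname{Cone}\bigl((\pm\alpha,\pm\beta)\colon Z\to K\oplus C\bigr).
\]
The inclusions of $K$ and $C$ are strict morphisms. Their cokernels are the cones of $\pm\beta$ and $\pm\alpha$, which are contractible by Step 5.
\end{proof}

Taking $\A=\B$ shows that the adjoint need only exist in $\B$ for (1) and (3). This hypothesis cannot be weakened.

\begin{prps}\label{prps:converse}
Let $A$ be weakly homotopy unital and $K$ strongly homotopy counital. Suppose that there is an equivalence $D^\B(A)\simeq D^\B(K)$ commuting with the action of $H^0(\B)$ and taking $A$ to $K$. Then the object $K$ is a homotopy left adjoint of $A$.
\end{prps}

\begin{proof}
Proposition \ref{prps:weak}(3) and Lemma \ref{lem:cofree} give bijections
\[
H^0\Hom(E,FA)\cong H^0\Hom_A(EA,FA)\cong H^0\Hom_K(EK,FK)\cong H^0\Hom(EK,F).
\]
They are natural in $E$ and $F$ and commute with tensoring on the left. So the unit and counit of this adjunction come from maps $\one\to KA$ and $AK\to\one$ satisfying the triangle identities.
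\end{proof}

\subsection{The original coalgebra}

Assume now, as in \cite[\S5]{AAL}, that a set $\mathcal G\subset\A$ of compact objects of $H^0(\B)$ generates $\A$.

\begin{theorem}\label{thm:given}
Let $A$ be weakly homotopy unital, and let $C\in\A$ be strongly homotopy counital and dual to $A$. Then $\Phi_C\colon D(A)\to\Dfr(C)$ takes $EA$ to $EC$ and is fully faithful on $D_c(A)$. It is an equivalence if and only if $EC$ is compact in $\Dfr(C)$ for all $E\in\mathcal G$.

This condition holds if $\A$ is small and $\B=\Mod\A$. It also holds if the object $C$ has a genuine right adjoint in $\B$.
\end{theorem}

\begin{proof}
By \S\ref{sec:dual}, $\rho$ identifies $\Phi_C(EA)$ with $EC$, compatibly with the left actions of $A$. Consider on cohomology the maps
\[
\Hom(E,FA)\to\Hom_A(EA,FA)\xrightarrow{\ \Phi_C\ }\Hom_C(EC,FC)\to\Hom(EC,F).
\]
The outer ones are the isomorphisms of Proposition \ref{prps:weak}(3) and Lemma \ref{lem:cofree}. The first two send $\alpha$ to $F\lambda\circ\alpha C$. By \eqref{eq:lambda}, the whole composite sends $\alpha$ to $F\epsilon_1\circ\alpha C$. This is bijective since $\epsilon_1$ is a duality. So $\Phi_C$ is fully faithful on the thick subcategory generated by the free modules.

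By Proposition \ref{prps:weak}(3), the $EA$ with $E\in\mathcal G$ are compact generators of $D(A)$. Hence $D_c(A)$ is the thick subcategory they generate \cite[Theorem 5.3]{Ke}. If $\Phi_C$ is an equivalence, then the $EC$ are compact. Conversely, suppose that they are compact. Then $\Phi_C$ preserves direct sums and restricts to an equivalence between sets of compact generators, closed under shifts. So it is an equivalence.

As a graded module, $\Hom_C(EC,G)=\Hom(EC,G\Omega)$. If $\B=\Mod\A$, then $EC$ is representable and this commutes with direct sums in $G$. If $A'$ is a genuine right adjoint of $C$, then $\Hom_C(EC,G)$ is the complex of maps from $E$ to a twist of $G\Omega\otimes A'$. This twist commutes with direct sums in $G$, and $E$ is compact.
\end{proof}

\section{Examples}

Let $k$ be a field, $\A=\B=\Mod k$ and $A=k[x]/(x^2)$ in degree $0$. Let $C_0=A^*$. The algebra $A$ and the coalgebra $C_0$ are strict and strictly (co)unital. They are homotopy adjoint in the sense of \cite[Definition 7.1]{AAL}, with $\epsilon_1$ and $\eta_1$ the evaluation and coevaluation, and with all higher maps zero. Counital $C_0$-comodules are the same as unital $A$-modules, and we write $k$ for the simple one.

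\subsection{Free comodules need not generate}

\begin{prps}\label{prps:ex1}
The triangulated categories $D_c(C_0)$ and $D_c(A)$ are not equivalent.
\end{prps}

\begin{proof}
The comodule $k$ is strictly counital, so the counit contracts its cobar-construction. By Lemma \ref{lem:cobar} it is strongly $H$-counital, and so it lies in $D(C_0)$. For any comodule $G$ we have, as graded spaces,
\begin{equation}\label{eq:homk}
\Hom_{C_0}(k,G)=\bigoplus_{n\ge0}G\otimes C_0^n[-n].
\end{equation}
This commutes with direct sums in $G$, so $k$ is compact. For $G=k$, \eqref{eq:homk} is the standard complex computing $\operatorname{Ext}^\bullet_A(k,k)$, which is non-zero in every degree $n\ge0$. But $D_c(A)$ is the category of perfect complexes over $A$, where $\Hom(X,X[n])=0$ for $n\gg0$.
\end{proof}

By Theorem \ref{thm:given} we do have $D(A)\simeq\Dfr(C_0)$. So $\Dfr(C_0)\ne D(C_0)$.

\subsection{Free comodules need not be compact}

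Let $I$ be the acyclic complex of $C_0$-bicomodules
\[
\cdots\xrightarrow{x}C_0\xrightarrow{x}C_0\xrightarrow{x}C_0\xrightarrow{x}\cdots.
\]
Let $C_1=C_0\oplus I$, where the comultiplication on $I$ is the sum of the two coactions. This is a counital DG coalgebra. The inclusion $i\colon C_0\to C_1$ and the projection $q\colon C_1\to C_0$ are quasi-isomorphisms of coalgebras. The maps $iA\circ\eta_1$ and $\epsilon_1\circ Aq$ make $C_1$ homotopy adjoint to $A$, again with all higher maps zero.

\begin{prps}\label{prps:ex2}
The comodule $C_1$ is not compact in $\Dfr(C_1)$. Hence no equivalence $D(A)\simeq\Dfr(C_1)$, and no equivalence between their subcategories of compact objects, takes $A$ to $C_1$.
\end{prps}

\begin{proof}
Let $X$ be a complex whose terms are finite sums of copies of $C_0$. We first note that
\begin{equation}\label{eq:socle}
\ker(x\colon X\to X)\to\Hom_{C_0}(k,X)
\end{equation}
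is a quasi-isomorphism. Indeed, $C_0$ is an injective $A$-module, so the cone is the direct sum totalisation of a bicomplex which is exact and bounded below in the direction $n$ of \eqref{eq:homk}. Any cocycle is a coboundary, by induction on the largest $n$ occurring in it.

On strict counital comodules, corestriction $q_*$ has the right adjoint $X\mapsto X\,\square_{C_0}C_1$, which takes $C_0$ to $C_1$. Let $I^{\le0}$ be the brutal truncation of $I$, and let $I_j\subset I^{\le0}$ be the subcomplex in degrees $-j,\dots,0$. Put
\[
N=I^{\le0}\,\square_{C_0}C_1,\qquad N_j=I_j\,\square_{C_0}C_1.
\]
Each $N_j$ is a finite twisted complex of copies of $C_1$, and $N$ is their homotopy colimit in $\Dfr(C_1)$. The projection $b\colon q_*C_1=C_0\oplus I\to I^{\le0}$ is adjoint to a closed strict morphism $C_1\to N$.

If $C_1$ were compact, this morphism would factor up to homotopy through some $N_j$. Apply the DG functor $q_*\colon\coNod C_1\to\coNod C_0$ and compose with $q_*N\to I^{\le0}$. We find that $b$ factors through $I_j$ in $H^0(\coNod C_0)$.

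Now apply $H^\bullet\Hom_{C_0}(k,-)$. By \eqref{eq:socle}, $b$ induces a surjection onto an infinite-dimensional space, with one copy of $k$ in each degree $n\le0$. But $I_j$ gives a space of dimension $j+1$. This is a contradiction.
\end{proof}

\begin{remark}
Replacing the direct sums in the cobar-construction by products does not give a correspondence for the original coalgebra either. For a finite-dimensional algebra $A$, comodules over $A^*$ then become $A_\infty$-modules over $A$. The free comodule becomes the injective module $A^*$, which is not perfect for $A=k[x,y]/(x,y)^2$.
\end{remark}

\end{document}
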